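\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

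\title[Twisted stability for closed surfaces and $\Out(F_n)$]{Twisted homological stability for closed surfaces and outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homology, with polynomial coefficients, of mapping class groups of closed surfaces and of outer automorphism groups of free groups. We show that in a stable range it depends $p$-locally only on the $p$-adic valuation of the Euler characteristic. For coefficients of finite exponent it is periodic, with a period independent of the homological degree. We also prove a conjecture of Randal-Williams on spaces of graphs.
\end{abstract}
\maketitle

\section{Introduction}

The homology of the mapping class group $\Gamma_g$ of a closed oriented surface $\Sigma_g$ is independent of $g$ in a range of degrees \cite{H}, and the homology of $\Out(F_n)$ is likewise independent of $n$ \cite{HV,HVW}. For surfaces with boundary and for $\Aut(F_n)$, such theorems continue to hold with polynomial coefficients \cite{Iv,Bol,RWW}. For $\Gamma_g$ and $\Out(F_n)$ they do not. Writing $H$ for the first integral homology of $\Sigma_g$ or $F_n$, and $H^*$ for its dual, Morita \cite{Mor} and Satoh \cite{Sat} have shown that
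\begin{equation}\label{eq:MS}
H_1(\Gamma_g;H)\cong\bZ/(2g-2),\qquad H_1(\Out(F_n);H^*)\cong\bZ/(n-1)
\end{equation}
for $g\geq2$ and $n\geq4$. Rationally the stable twisted homology is understood \cite{Loo,RW18,Lin}, and when the Euler characteristic is invertible in the coefficients the transfer reduces many questions to the pointed case \cite{Kaw,RW18}. At primes dividing the Euler characteristic we know of no general result on how these groups depend on $g$ or $n$. In this paper we prove one, for arbitrary polynomial functors of $H$ and $H^*$. It says that the failure of stability seen in \eqref{eq:MS} is the only kind that occurs.

\subsection{Comparing twisted homology in different genera}

Let $\cL$ be the category of \emph{lattices}, that is, finitely generated free abelian groups. A functor $M:\cL\to\Ab$ has \emph{degree $\leq r$} if its $(r+1)$st cross-effect vanishes. Examples are the $r$th tensor, symmetric, exterior, divided and Lie powers, tensored with any abelian group, as well as all subquotients and extensions of such functors. A functor $M:\cL\times\cL\to\Ab$ has \emph{degree $\leq(r,s)$} if it has degree $\leq r$ in the first variable and $\leq s$ in the second. Our main result is the following.

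\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}[(a)]
\item If $M:\cL\to\Ab$ has degree $\leq r$ then there is an isomorphism
\[H_i(\Gamma_g;M(H))\cong H_i(\Gamma_{g'};M(H)),\]
natural in $M$, provided
\begin{enumerate}[(i)]
\item $2g$ and $2g'$ are both $\geq3(i+r+2)$,
\item $v_p(g-1)=v_p(g'-1)$ for each prime $p$ not acting invertibly on $M$.
\end{enumerate}
\item If $M:\cL\times\cL\to\Ab$ has degree $\leq(r,s)$ then there is an isomorphism
\[H_i(\Out(F_n);M(H^*,H))\cong H_i(\Out(F_{n'});M(H^*,H)),\]
natural in $M$, provided
\begin{enumerate}[(i)]
\item $n$ and $n'$ are both $\geq2(i+r+s)+3$,
\item $v_p(n-1)=v_p(n'-1)$ for each prime $p$ not acting invertibly on $M$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Tensoring \eqref{eq:MS} with $\bZ_{(p)}$ shows that condition (ii) cannot be weakened in either case. For coefficients of finite exponent, however, only a bounded part of the valuation matters. For $r\geq1$ and $m=\prod p^{e_p}$ put
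\[N(m,r)=\prod_{p\mid m}p^{\,e_p(1+\lfloor\log_pr\rfloor)}.\]

\begin{theorem}\label{thm:periodic}
In the situation of Theorem \ref{thm:main}, suppose that $r\geq1$ and that $M$ is annihilated by $m$, and let $N=N(m,r)$. Then the groups are still isomorphic if condition (ii) is replaced by $\gcd(g-1,N)=\gcd(g'-1,N)$, respectively $\gcd(n-1,N)=\gcd(n'-1,N)$. In particular, in the range (i) they are periodic in $g$ or $n$, with period dividing $N$.
\end{theorem}

The period does not depend on $i$ or $s$. If all prime factors of $m$ exceed $r$ then $N=m$, which by \eqref{eq:MS} is best possible for $\Out(F_n)$, and also for $\Gamma_g$ when $m$ is odd. We do not know the optimal period in general. In Section \ref{sec:example} we calculate $H_*(\Out(F_n);H^*)$ in the whole stable range.

For surfaces we shall use the known stable homology of spaces of closed surfaces with a map to a background space. The analogous statement for graphs was not known integrally, and we prove it. Let $R_n$ be a wedge of $n\geq2$ circles, whose monoid of homotopy automorphisms is equivalent to $\Out(F_n)$. For a space $X$, pointed in the second case, put
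\[\cG_n(X)=\map(R_n,X)\hq\Out(F_n),\qquad\cG^1_n(X)=\map_*(R_n,X)\hq\Aut(F_n).\]
The Becker--Gottlieb transfer of the universal graph gives a map $\tau:\cG_n(X)\to Q_{1-n}(X_+)$.

\begin{theorem}\label{thm:graphs}
If $X$ is simply connected then both maps
\[\cG^1_n(X)\lra\cG_n(X)\overset{\tau}\lra Q_{1-n}(X_+)\]
induce isomorphisms on integral homology in degrees $2*\leq n-3$.
\end{theorem}

Randal-Williams conjectured this for the first map, in degrees $2*\leq n-5$ \cite[Conjecture B]{RW10}, and later proved it with $\bZ[\frac1{n-1}]$-module coefficients \cite[Theorem 4.2]{RW18}.

\begin{remark*}
It matters that the coefficients are functors of the lattice $H$ alone. If $\omega\in\Lambda^2H$ is the symplectic form then $H_0(\Gamma_g;\Lambda^2H/\omega)=\bZ/g$, which does not obey Theorem \ref{thm:main}.
\end{remark*}

\subsection{Operations on stable complexes}

In case (a) let $T$ be the spectrum $MTSO(2)$, and let $x\in\pi_0T\cong\bZ$ be the class of $S^2$, so that $\Sigma_g$ represents $(1-g)x$. In case (b) let $T$ be the sphere spectrum and $x=1$. For a connected space $X$ and $k\in\bZ$, let
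\[E_k(X)\subset\Omega^\infty(T\wedge X_+)\]
be the path component to which $kx$ is sent by the inclusion of a point of $X$. Let $\cK$ be the $\infty$-category of \emph{unpointed} spaces of type $K(V,2)$, with $V$ a lattice, and regard $E_k$ as a functor on $\cK$. Write $\cD(\Lambda)$ for the derived $\infty$-category of a ring $\Lambda$, and $C_*$ for singular chains. The stable twisted homology is determined by the functors $E_k$, as follows.

\begin{theorem}\label{thm:stable}
For $M$ as in Theorem \ref{thm:main} there is a colimit-preserving functor $\Theta_M:\Fun(\cK,\cD(\bZ))\to\cD(\bZ)$, given by \eqref{eq:ThetaA} or \eqref{eq:ThetaB} below, and a map
\[C_*(\Gamma_g;M(H))\to\Theta_M(C_*E_{1-g})\quad\text{or}\quad C_*(\Out(F_n);M(H^*,H))\to\Theta_M(C_*E_{1-n}),\]
natural in $M$, which is an isomorphism on $H_i$ in the range (i).
\end{theorem}

The spaces $E_k(X)$ for different $k$ are homotopy equivalent by translation. But a translation requires a point of $X$, so it is not natural on $\cK$, and this is the source of the instability. We replace translations by two operations which are natural.

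\begin{theorem}\label{thm:scale}
For each integer $q\geq1$ there is a natural transformation $\psi^q:E_k\to E_{qk}$, which induces an equivalence $\Theta_M(C_*E_k)\to\Theta_M(C_*E_{qk})$ whenever $q$ acts invertibly on $M$.
\end{theorem}

\begin{theorem}\label{thm:translate}
If $r\geq1$ and $M$ is annihilated by a prime power $m$, then for each $k\in\bZ$ there is an equivalence $\Theta_M(C_*E_k)\simeq\Theta_M(C_*E_{k+N(m,r)})$.
\end{theorem}

The idea of comparing path components by an equivariant operation which scales the Euler characteristic is taken from Galatius--Randal-Williams \cite{GRW}. They used it for the untwisted cohomology of moduli spaces of high-dimensional manifolds, and it has antecedents for configuration spaces \cite{BM,CP}. Background spaces $K(V,2)$ were used to study rational twisted cohomology in \cite{RW18}, and the quotient by $K(\bZ,2)$ which occurs for closed surfaces was studied in \cite{ERW}. Here these combine into a formula valid for all polynomial functors over $\bZ$. Theorem \ref{thm:periodic} is an analogue of Nagpal's periodicity theorem for symmetric groups \cite{Nag}, and the use of $p$th powers in its proof is in the spirit of Kupers--Miller \cite{KM}.

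Throughout, limits, colimits, fibres and tensor products of complexes are derived. A map of spaces or complexes is \emph{homologically $d$-connected} if the homology of its cone vanishes in degrees $\leq d$. Such a map is an isomorphism on $H_i$ for $i\leq d-1$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:periodic}}

In this section we take Theorems \ref{thm:stable}, \ref{thm:scale} and \ref{thm:translate} as given. Put $k=1-g$ and $k'=1-g'$ in case (a), and $k=1-n$ and $k'=1-n'$ in case (b). By Theorem \ref{thm:stable} it suffices to compare $\Theta_M(C_*E_k)$ with $\Theta_M(C_*E_{k'})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $k$ and $k'$ are negative, so $qk=q'k'$ for coprime positive integers $q$ and $q'$. A prime dividing $qq'$ has $v_p(k)\neq v_p(k')$, so by (ii) it acts invertibly on $M$. By Theorem \ref{thm:scale} the maps
\[\Theta_M(C_*E_k)\xrightarrow{\ \psi^q\ }\Theta_M(C_*E_{qk})=\Theta_M(C_*E_{q'k'})\xleftarrow{\ \psi^{q'}\ }\Theta_M(C_*E_{k'})\]
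are equivalences, and they are natural in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
The functor $M$ is the sum of its primary parts, so we may suppose that $m$ and $N$ are powers of a prime $p$. If $\gcd(k,N)=\gcd(k',N)$ is less than $N$ then $v_p(k)=v_p(k')$. All other primes act invertibly on $M$, so Theorem \ref{thm:main} applies. Otherwise $N$ divides both $k$ and $k'$, and we apply Theorem \ref{thm:translate} repeatedly.
\end{proof}

\section{Proof of Theorem \ref{thm:graphs}}

We need a version with marked points. For a finite set $S$ let
\[\cG_n(X,S)=\big(\map(R_n,X)\times R_n^S\big)\hq\Out(F_n).\]
This is the space of diagrams $S\to R\to X$ with $R\simeq R_n$; the marked points need not be distinct. Composing the two arrows gives a map $\ev:\cG_n(X,S)\to X^S$. The fibrewise transfer of the universal graph is a homotopy fixed point of $\Out(F_n)$ acting on $Q((R_n)_+)$, and $\tau$ pushes it forward along $R\to X$. Thus $\tau$ and $\ev$ are natural in $S$ and in the unpointed space $X$.

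\begin{proposition}\label{prop:marked}
If $X$ is simply connected and $S$ is any finite set, then
\[(\tau,\ev):\cG_n(X,S)\lra Q_{1-n}(X_+)\times X^S\]
is homologically $\frac{n-1}2$-connected.
\end{proposition}

Choose a basepoint of $X$. We use the following results.
\begin{enumerate}[(G1)]
\item If $V$ is a polynomial coefficient system of degree $\leq t$, in the sense of \cite[Definition 3.1]{RW18}, then $H_u(\Aut(F_n);V)\to H_u(\Aut(F_{n+1});V)$ is surjective for $2(u+t)\leq n-1$ and bijective for $2(u+t)\leq n-3$. See \cite{RWW} and \cite[Theorem 3.2]{RW18}.
\item The groups $V_t(F_n)=H_t(\map_*(R_n,X))$ form a polynomial coefficient system of degree $\leq t$ \cite[proof of Theorem 4.2]{RW18}.
\item The maps $\tau$, translated to the base component, induce an integral homology equivalence $\operatorname{colim}_n\cG_n^1(X)\to Q_0(X_+)$. This is \cite[Theorem 4.1]{RW18}, which extends Galatius' theorem \cite{Gal}.
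\end{enumerate}

Suppose that $S$ has a chosen element $0$. Let $W_n(S)$ be the fibre of the map $\cG_n(X,S)\to X$ evaluating at $0$, and let $Z_n(S)$ be the fibre of $\ev$ over the constant map. A point of $Z_n(S)$ is therefore a diagram $S\to R\to X$ together with, for each marked point, a path from its image to the basepoint of $X$. Note that $W_n(\{0\})=Z_n(\{0\})=\cG^1_n(X)$. Attaching a loop at $0$, mapped constantly to $X$, defines maps $\sigma:W_n(S)\to W_{n+1}(S)$ and $\sigma:Z_n(S)\to Z_{n+1}(S)$. We write $W_\infty(S)$ and $Z_\infty(S)$ for the colimits.

\begin{lemma}\label{lem:sigma}
The map $\sigma:W_n(S)\to W_{n+1}(S)$ is homologically $\frac{n-1}2$-connected.
\end{lemma}

\begin{proof}
The space $W_n(S)$ fibres over $B\Aut(F_n)$ with fibre $\map_*(R_n,X)\times R_n^{S\setminus0}$. By the K\"unneth theorem, the $t$th homology of the fibre is the coefficient system
\[\bigoplus_{J\subset S\setminus0}V_{t-|J|}\otimes H^{\otimes J}.\]
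Tensoring with $H$ raises the degree of a system $V$ by at most one. Indeed, stabilisation of $V\otimes H$ is injective with cokernel $(\Delta V\otimes H)\oplus\Sigma V$, where $\Sigma V=V(-*\bZ)$ and $\Delta V=\Sigma V/V$, so this follows by induction on the degree. Hence by (G2) the displayed system has degree $\leq t$. By (G1) its relative homology in degree $u$ vanishes for $2(u+t)\leq n-1$, and the relative Serre spectral sequence gives the claim.
\end{proof}

For $X$ a point the next lemma is due to Hatcher--Vogtmann--Wahl \cite{HVW}, and a version with rational tensor coefficients is due to Lindell \cite{Lin}. Our proof instead uses a vanishing cross-effect, as in the method of Scorichenko applied to free groups by Djament--Vespa \cite{DV}.

\begin{lemma}\label{lem:forget}
The forgetful map $Z_\infty(S)\to Z_\infty(\{0\})$ is a homology equivalence.
\end{lemma}

\begin{proof}
It is enough to forget a single point $a\in S\setminus0$. The map $Z_n(S)\to Z_n(S\setminus a)$ has a section $\mu$, which places $a$ at $0$ and gives it the same path, and both maps commute with $\sigma$. So it suffices to show that for each $\xi\in H_j(Z_n(S))$ the class $\sigma_*^{j+1}\xi$ lies in the image of $\mu_*$.

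Let $U$ be a set with $j+1$ elements. The map $Z_n(S\sqcup U)\to Z_n(S)$ is the $(j+1)$-fold fibre power of a fibration whose fibre $Y$ is the homotopy fibre of $R\to X$. This fibre is path connected, as $X$ is simply connected. The fibration has sections $s_0$ and $s_a$, given by the marked points $0$ and $a$ with their paths. For $J\subset U$ let $s_J$ be the section of the fibre power which is $s_a$ on the factors in $J$ and $s_0$ on the others.

Taking fibrewise chains gives local systems of complexes on $Z_n(S)$, and the difference $s_0-s_a:\bZ\to C_*(Y)$ lifts to the fibre $\widetilde C_*(Y)$ of the augmentation. Hence
\[\sum_{J\subset U}(-1)^{|J|}s_J=(s_0-s_a)^{\otimes U}:\bZ\lra C_*(Y)^{\otimes U}\]
factors through $\widetilde C_*(Y)^{\otimes U}$, whose homology vanishes in degrees $\leq j$. It follows that
\begin{equation}\label{eq:cancel}
\sum_{J\subset U}(-1)^{|J|}(s_J)_*\xi=0\in H_j(Z_n(S\sqcup U)).
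\end{equation}

Define $\gamma:Z_n(S\sqcup U)\to Z_{n+j+1}(S)$ as follows. For each $u\in U$ attach an edge from $0$ to $u$, and map it to $X$ by the path of $0$ followed by the reverse of the path of $u$; then forget the marked points in $U$. We have $\gamma s_\emptyset\simeq\sigma^{j+1}$. If $J$ contains an element $u$, then in $\gamma s_J$ the edge labelled $u$ joins $0$ to $a$. Sliding $a$ along this edge gives a homotopy from $\gamma s_J$ to a map which factors through $\mu$. Applying $\gamma_*$ to \eqref{eq:cancel} therefore finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marked} and Theorem \ref{thm:graphs}]
First suppose that $0\in S$, and consider
\[W_n(S)\lra W_\infty(S)\lra Z_\infty(\{0\})\times X^{S\setminus0}\lra Q_0(X_+)\times X^{S\setminus0}.\]
The first map is homologically $\frac{n-1}2$-connected by Lemma \ref{lem:sigma}. The second lies over $X^{S\setminus0}$ and is a homology equivalence on fibres by Lemma \ref{lem:forget}, so is a homology equivalence. So is the third, by (G3). Up to translation, the composition is the map induced by $(\tau,\ev)$ on fibres over the factor $X$ indexed by $0$. The proposition follows for non-empty $S$.

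For any non-empty space $Y$ the simplicial space $Y^{[\bullet]}$ has contractible realisation. Thus $\tau:\cG_n(X)\to Q_{1-n}(X_+)$ is the realisation of the maps $(\tau,\ev)$ for $S=[0],[1],\ldots$, and so is homologically $\frac{n-1}2$-connected too. This proves the proposition. The case $S=\{0\}$ of the displayed composition shows that $\cG_n^1(X)\to Q_{1-n}(X_+)$ has the same connectivity, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}

We shall express the module $M(H)$ as a colimit of chains on mapping spaces. For functors $A:\mathcal C\to\cD(\bZ)$ and $\Phi:\mathcal C^{\mathrm{op}}\to\cD(\bZ)$, write $\int^cA(c)\otimes\Phi(c)$ for their coend. It preserves colimits in each variable, and equals $\Phi(c_0)$ if $A=C_*\map(c_0,-)$. It is a colimit of complexes $A(c)\otimes\Phi(c')$, so it is $(a+b)$-connective if the values of $A$ are $a$-connective and those of $\Phi$ are $b$-connective.

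A functor $\Phi:\cL\to\cD(\bZ)$ extends uniquely to a functor $\bL\Phi$ on connective complexes which preserves sifted colimits. On a simplicial lattice this is computed by applying $\Phi$ levelwise and realising. For a non-empty finite set $U$ put $I_U=\ker(\bZ[U]\to\bZ)$. If $M:\cL\to\cD(\bZ)$ has degree $\leq r$, define
\[M^\flat(L)=\lim_{\emptyset\neq U\subset\{0,\ldots,r\}}M(L\otimes I_U).\]
This again has degree $\leq r$, and its values are $(-r)$-connective if those of $M$ are connective. The following is an instance of Goodwillie's construction $T_r$ \cite{Goo}.

\begin{lemma}\label{lem:flat}
There is an equivalence $M(L)\simeq\bL M^\flat(L[1])$, natural in $L$ and $M$.
\end{lemma}

\begin{proof}
Let $D$ be the reduced free simplicial abelian group on the pointed simplicial set $\Delta^1$. It is contractible, it contains the constant object $\bZ$, and $B=D/\bZ$ is a model for $\bZ[1]$. For $U\subset\{0,\ldots,r\}$ let $D_U$ be the sum of $U$ copies of $D$ amalgamated along $\bZ$, so that $D_\emptyset=\bZ$.

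In simplicial degree $j$ the cube $U\mapsto L\otimes D_U$ is isomorphic to $U\mapsto L\oplus(L\otimes B_j)^{\oplus U}$. After applying $M$, its total cofibre is the sum of an $(r+1)$st and an $(r+2)$nd cross-effect, so is zero. Hence the cube $U\mapsto|M(L\otimes D_U)|$ is cocartesian, and therefore cartesian:
\[M(L)\simeq\lim_{U\neq\emptyset}|M(L\otimes D_U)|.\]
For $U\neq\emptyset$ the fold map $D_U\to D$ is surjective with kernel $I_U\otimes B$. The inclusion $I_U\otimes B\to D_U$ is thus a weak equivalence of simplicial lattices, natural in $U$. It is then a simplicial homotopy equivalence, so it is preserved by $M(L\otimes-)$. As finite limits commute with realisation in $\cD(\bZ)$, the limit above is $|M^\flat(L\otimes B)|$.
\end{proof}

Write $\map_0(Y,X)$ for the space of null-homotopic maps. In coends below, $X$ ranges over $\cK$, $V$ over $\cL$, and $S$ over the category of non-empty finite sets.

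\begin{lemma}\label{lem:coend}
For $\Phi:\cL\to\cD(\bZ)$ there are natural equivalences
\begin{enumerate}[(i)]
\item $\int^VC_*(\Omega^\infty(C\otimes V))\otimes\Phi(V^*)\simeq\bL\Phi(C)$, for $C$ a connective complex,
\item $\int^SC_*(Y^S)\otimes\Phi(I_S)\simeq\bL\Phi(\widetilde C_*Y)$, for $Y$ a non-empty space,
\item $\int^XC_*(\map_0(Y,X))\otimes\Phi(H^2X)\simeq\bL\Phi(H^1(Y)[1])$, for $Y$ a connected finite complex.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) both sides preserve sifted colimits in $C$. If $C$ is a lattice then $C\otimes V=\Hom(C^*,V)$, so they agree by the Yoneda lemma.

In (ii) the left side is the left Kan extension of the restriction of the right side to non-empty finite sets. This gives a natural map, which is an equivalence on such sets. Both sides preserve filtered colimits and geometric realisations, so it is always an equivalence.

For (iii), note that $\map(X,X')\simeq\Hom(\pi_2X,\pi_2X')\times X'$ for $X,X'\in\cK$, once a point of $X$ is chosen. It follows that $\pi=\pi_2:\cK\to\cL$ is a left fibration, with fibre $BK(V,2)$ over $V$. The left Kan extension $\pi_!$ is therefore given by homotopy orbits for the translation action of $K(V,2)$. As $H^2X=(\pi_2X)^*$, for any functor $A$ we have
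\begin{equation}\label{eq:push}
\int^XA(X)\otimes\Phi(H^2X)\simeq\int^V(\pi_!A)(V)\otimes\Phi(V^*).
\end{equation}
The space $\map_0(Y,K(V,2))$ has $\pi_1=H^1(Y)\otimes V$ and $\pi_2=V$, and the inclusion of the constant maps is an isomorphism on $\pi_2$. So $\map_0(Y,K(V,2))\hq K(V,2)$ is a $K(H^1(Y)\otimes V,1)$. It is naturally pointed, since the homotopy quotient of the constant maps is contractible. A diagram of pointed aspherical spaces is determined by its diagram of fundamental groups, so this space is $\Omega^\infty(H^1(Y)[1]\otimes V)$, naturally in $Y$ and $V$. Now apply (i).
\end{proof}

In case (a) we define
\begin{equation}\label{eq:ThetaA}
\Theta_M(A)=\int^XA(X)\otimes M^\flat(H^2X).
\end{equation}
In case (b) we form $M^\flat$ by applying the construction in each variable, with $r$ in the first and $s$ in the second. Its values are $(-r-s)$-connective, and we define
\begin{equation}\label{eq:ThetaB}
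\Theta_M(A)=\int^X\!\int^SA(X)\otimes C_*(X^S)\otimes M^\flat(H^2X,I_S).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
(a) By Poincar\'e duality, Lemma \ref{lem:flat} and Lemma \ref{lem:coend}(iii), there is a $\Diff^+(\Sigma_g)$-equivariant equivalence $M(H)\simeq\Theta_M(C_*\map_0(\Sigma_g,-))$. Put $\mathcal S_g(X)=\map_0(\Sigma_g,X)\hq\Diff^+(\Sigma_g)$. Since $\Diff^+(\Sigma_g)\simeq\Gamma_g$ for $g\geq2$ \cite{EE}, taking homotopy orbits gives
\[C_*(\Gamma_g;M(H))\simeq\Theta_M(C_*\mathcal S_g).\]
The Pontryagin--Thom construction gives a homotopy fixed point of $\Diff^+(\Sigma_g)$ acting on $\Omega^\infty(T\wedge(\Sigma_g)_+)$. Pushing it forward along maps to $X$ defines
\[\alpha:\mathcal S_g(X)\lra E_{1-g}(X),\]
naturally in the unpointed space $X$. For simply connected $X$ this map is an isomorphism on integral homology in degrees $3*\leq2g-3$. This is the Madsen--Weiss theorem with a background space \cite{MW,GMTW,CM}, together with the stability theorem of \cite[Sections 1.3 and 1.5]{RW16}, which includes closed surfaces. It follows that $\Theta_M(C_*\alpha)$ is homologically $(\frac{2g-3}3-r)$-connected, so is an isomorphism on $H_i$ for $2g\geq3(i+r+2)$.

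(b) We have $H^1(R_n)=H^*$ and $\widetilde C_*(R_n)\simeq H[1]$, and every map from $R_n$ to an object of $\cK$ is null-homotopic. Apply Lemma \ref{lem:flat} in both variables, then Lemma \ref{lem:coend}(iii) in the first and (ii) in the second. Taking homotopy orbits for $\Out(F_n)$ gives
\[C_*(\Out(F_n);M(H^*,H))\simeq\int^X\!\int^SC_*(\cG_n(X,S))\otimes M^\flat(H^2X,I_S).\]
The maps $(\tau,\ev)$ induce a map from this to $\Theta_M(C_*E_{1-n})$. By Proposition \ref{prop:marked} it is homologically $(\frac{n-1}2-r-s)$-connected, so is an isomorphism on $H_i$ for $n\geq2(i+r+s)+3$.
\end{proof}

\section{Proof of Theorems \ref{thm:scale} and \ref{thm:translate}}

The first operation comes from a self-map of $T$, and so commutes with everything induced by maps of $X$.

\begin{proof}[Proof of Theorem \ref{thm:scale}]
The map $q\cdot\mathrm{id}:T\to T$ induces a natural self-map of $\Omega^\infty(T\wedge X_+)$, which restricts to $\psi^q:E_k(X)\to E_{qk}(X)$. This is a map of simple spaces which, after translation to the base component, induces multiplication by $q$ on homotopy groups. So the cone $A$ of $C_*\psi^q$ has $A[q^{-1}]=0$. If $q$ acts invertibly on $M$ then it does so on $\Theta_M(A)$, and hence $\Theta_M(A)\simeq\Theta_M(A)[q^{-1}]\simeq\Theta_M(A[q^{-1}])=0$.
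\end{proof}

For the second operation we construct a substitute for a natural point of $E_N(X)$, up to an error which functors of degree $\leq r$ do not detect. Let $m=p^e$ and $\Lambda=\bZ/m$. If $M$ takes values in $\Lambda$-modules then $\Theta_M(C_*E_k)$ is unchanged when all chains and tensor products are taken over $\Lambda$, and we do so for the rest of this section. The category $\Fun(\cK,\cD(\Lambda))$ has the pointwise tensor product, with unit $\one$.

Call a functor $\cL\to\cD(\Lambda)$ \emph{reduced} if it vanishes on $0$. For $d\geq1$ let $\cJ_d$ be the subcategory generated under colimits and shifts by tensor products of $d$ reduced functors. Let $\iota:\cL\to\cK$ send $V$ to the pointed space $K(V,2)$, and let $\cI_d$ consist of the functors $A$ on $\cK$ with $\iota^*A\in\cJ_d$. Then $\cI_d$ is closed under colimits, shifts, extensions, and tensor products with arbitrary functors. Moreover $\cI_{d+1}\subset\cI_d$ and $\cI_d\otimes\cI_{d'}\subset\cI_{d+d'}$. The next lemma is a form of Pirashvili's vanishing lemma \cite{Pir}, and holds equally for $\Lambda=\bZ$.

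\begin{lemma}\label{lem:vanish}
The functor $\Theta_M$ vanishes on $\cI_{r+1}$.
\end{lemma}

\begin{proof}
In case (b) we may fix $S$ and absorb $C_*(X^S)$ into $A$. So it suffices to show that $\int^XA(X)\otimes\Phi(H^2X)=0$ for $A\in\cI_{r+1}$ and $\Phi$ of degree $\leq r$.

The reduced functors on $\cL$ are generated by the reduced parts $\bar P_W$ of the functors $P_W=\Lambda[\Hom(W,-)]$. The product $\bar P_{W_0}\otimes\cdots\otimes\bar P_{W_r}$ is the cross-effect summand of $P_{W_0\oplus\cdots\oplus W_r}$, so its coend with $\Phi(V^*)$ is an $(r+1)$st cross-effect of $\Phi$, which is zero. Thus $\int^VA'(V)\otimes\Phi(V^*)=0$ for all $A'\in\cJ_{r+1}$.

Now $A(X)$ is naturally the realisation of $A(X)\otimes C_*(X^{[\bullet]})$. Each term of this simplicial object has the form $A''(X)\otimes C_*(X)$ with $A''\in\cI_{r+1}$. The functor $\iota$ identifies $\cL$ with the category of pointed objects of $\cK$, so $A''\otimes C_*(-)\simeq\iota_!\iota^*A''$. As $\pi\iota=\mathrm{id}$, applying $\pi_!$ to this gives $\iota^*A''\in\cJ_{r+1}$. By \eqref{eq:push} each term has vanishing coend with $\Phi$, and hence so does $A$.
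\end{proof}

Write $\mathcal R_k=C_*E_k$. The infinite loop structure gives $E_\infty$ products $\mathcal R_k\otimes\mathcal R_l\to\mathcal R_{k+l}$, compatible with the augmentations $\mathcal R_k\to\one$.

\begin{lemma}\label{lem:power}
For each $t\geq0$ there is a functor $A$ and a map $A\to\mathcal R_{m^t}$ such that the composition $\epsilon:A\to\mathcal R_{m^t}\to\one$ has fibre in $\cI_{p^t}$.
\end{lemma}

\begin{proof}
For $t=0$ take $A(X)=C_*(X)$, with the map induced by $x:\Sigma^\infty X_+\to T\wedge X_+$.

Suppose that $A$ has been constructed for $t$, and let $I$ be the fibre of $\epsilon$. Let $G=\bZ/m$ act on $A^{\otimes m}$ by cyclic permutation. The two-step filtration $I\to A$ induces an equivariant filtration $A^{\otimes m}=F^0\leftarrow F^1\leftarrow\cdots\leftarrow F^m$, with
\[F^j/F^{j+1}\simeq\bigoplus_{J\subset G,\ |J|=j}I^{\otimes J}.\]
In particular $F^p\in\cI_{p^{t+1}}$. For $0<j<p$ the group $G$ acts freely on its set of $j$-element subsets, because the order of the stabiliser of such a subset divides both $j$ and $m$. Hence $Y=(F^1/F^p)[1]$ has a finite filtration by objects induced from the trivial group, and so its norm map $Y_{hG}\to Y^{hG}$ is an equivalence.

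The composition of the norm with $Y^{hG}\to Y\to Y_{hG}$ is obtained by applying $(Y\otimes-)_{hG}$ to the maps $\Lambda\to\Lambda[G]\to\Lambda$ given by the norm element and the augmentation. These compose to $m=0$. Therefore
\begin{equation}\label{eq:null}
Y^{hG}\lra Y\lra Y_{hG}\quad\text{is null.}
\end{equation}

Consider the equivariant cofibre sequence $F^0/F^p\to\one\to Y$, in which $G$ acts trivially on $\one$. Its second map factors through $Y^{hG}$, so by \eqref{eq:null} the composition $\one\to\one_{hG}\to Y_{hG}$ is null. Hence the canonical map $\one\to\one_{hG}$ lifts to a map $\one\to(F^0/F^p)_{hG}$. Define $A'$ by the pullback square in the diagram
\[
\xymatrix{
A'\ar[r]\ar[d]&(A^{\otimes m})_{hG}\ar[r]\ar[d]&(\mathcal R_{m^t}^{\otimes m})_{hG}\ar[r]\ar[d]&\mathcal R_{m^{t+1}}\ar[d]\\
\one\ar[r]&(F^0/F^p)_{hG}\ar[r]&\one_{hG}\ar[r]&\one.
}
\]
The bottom row composes to the identity. So the top row followed by the augmentation is the left vertical map, whose fibre is $(F^p)_{hG}\in\cI_{p^{t+1}}$.
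\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:translate}]
Apply Lemma \ref{lem:power} with $t=1+\lfloor\log_pr\rfloor$, so that $m^t=N(m,r)=N$ and $p^t\geq r+1$. We obtain maps
\[\mathcal R_k\xleftarrow{\ \epsilon\otimes1\ }A\otimes\mathcal R_k\xrightarrow{\ \nu\ }\mathcal R_{k+N},\]
where $\nu$ is given by $A\to\mathcal R_N$ and the product. By Lemma \ref{lem:vanish} it suffices to show that both have cofibre in $\cI_{r+1}$. For the left map this holds by the choice of $A$.

For $\nu$ we restrict along $\iota$. As $0$ is initial in $\cL$ and $\epsilon$ is an equivalence on the one-point space, there is a map $\eta:\one\to\iota^*A$ with $\epsilon\eta\simeq\mathrm{id}$. Its cofibre is the fibre of $\iota^*\epsilon$, so lies in $\cJ_{r+1}$. At each $V$, the composition $\nu\circ(\eta\otimes1)$ is multiplication by a class in $H_0(E_N(K(V,2));\Lambda)$ of augmentation $1$. This is the class of a point, so the composition is a translation, and hence an equivalence. The cofibre of $\iota^*\nu$ is therefore a shift of the cofibre of $\eta\otimes1$, and lies in $\cJ_{r+1}$.
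\end{proof}

\begin{remark}
The comparisons above are made on the level of chain complexes, and are linear over any quotient or localisation $\Lambda$ of $\bZ$ over which $M$ is defined. If the values of $M$ are free $\Lambda$-modules, we may apply derived $\Hom_\Lambda(-,A)$ for a $\Lambda$-module $A$. This gives the same isomorphisms, in the same ranges, for cohomology with coefficients in $\Hom_\Lambda(M(H),A)$ or $\Hom_\Lambda(M(H^*,H),A)$.
\end{remark}

\section{An example}\label{sec:example}

We finish by evaluating the formula of Theorem \ref{thm:stable} in a case where it depends on the rank. The result extends Satoh's calculation \eqref{eq:MS} to all stable degrees. Write $\mathfrak S_\infty$ for the infinite symmetric group.

\begin{theorem}
For $n\geq2i+5$ there is an isomorphism
\[H_i(\Out(F_n);H^*)\cong H_{i-1}(\mathfrak S_\infty;\bZ/(n-1)).\]
\end{theorem}

\begin{proof}
Take $M(L,L')=L$, which has degree $\leq(1,0)$, and put $k=1-n$. Then $M^\flat(L,L')=L[-1]$, so by Lemma \ref{lem:coend}(ii) we have
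\[\Theta_M(A)\simeq\int^XA(X)\otimes H^2(X)[-1].\]
The functor $X\mapsto C_*(X)$ is represented by the one-point space, so $\Theta_M$ vanishes on it. The constant functor $\bZ$ has $(\pi_!\bZ)(V)=C_*(K(V,3))$, so $\Theta_M(\bZ)\simeq\bZ[2]$ by \eqref{eq:push} and Lemma \ref{lem:coend}(i).

Put $C=C_*(Q_kS^0)$. The projection $Q_k(X_+)\to Q_kS^0$ and the counit $\Sigma^\infty Q(X_+)_+\to\Sigma^\infty X_+$ give, using the diagonal, a natural map $u:C_*(Q_k(X_+))\to C\otimes C_*(X)$. If $X$ is a point then the counit is the class $k\in H^0(Q_kS^0;\bZ)$, so $u$ is multiplication by $k$. Mapping $X$ to a point therefore gives a square of functors on $\cK$,
\[
\xymatrix{
C_*(Q_k(X_+))\ar[r]^-u\ar[d]&C\otimes C_*(X)\ar[d]\\
C\ar[r]^-k&C.
}
\]

For pointed $X$ we have $Q_k(X_+)\simeq Q_kS^0\times QX$, and the induced map on vertical fibres is the tensor product of $C$ with the counit $\widetilde C_*(QX)\to\widetilde C_*(X)$. This counit is left inverse to the map induced by $X\to QX$. By \cite{May}, its fibre thus has a natural exhaustive filtration with quotients $(\widetilde C_*(X)^{\otimes j})_{h\mathfrak S_j}$ for $j\geq2$. Hence the total fibre of the square lies in $\cI_2$, and by Lemma \ref{lem:vanish} the square becomes cartesian on applying $\Theta_M$.

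It follows that $\Theta_M(C_*E_k)$ is the fibre of $k:C[2]\to C[2]$, which is $C_*(Q_kS^0;\bZ/k)[1]$. By the Barratt--Priddy--Quillen theorem $Q_kS^0$ has the homology of $\mathfrak S_\infty$, and Theorem \ref{thm:stable} gives the result.
\end{proof}

\end{document}
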